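\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\hH}{\widehat{\mathfrak H}}
\newcommand{\tW}{\tilde W}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Minimal length elements via averaging]{Minimal length elements of
extended affine Weyl groups via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a conjugacy class in an extended affine Weyl group. He and Nie proved
that each of its elements can be brought to minimal length by cyclic shifts,
and that its minimal length elements are strongly conjugate, up to elements of
length zero. We give a short proof from first principles, by iterating one
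linear map. It needs no reduction to finite Coxeter groups, and it proves the
theorem of Geck, Kim and Pfeiffer for those groups at the same time.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Geck and Pfeiffer \cite{GP} discovered two properties of a conjugacy class
$\co$ in a finite Weyl group:

(1) Starting anywhere in $\co$, one can reach an element of minimal length by
conjugating by simple reflections, without ever increasing the length.

(2) The minimal length elements of $\co$ form a single strong conjugacy class.

Geck, Kim and Pfeiffer \cite{GKP} extended this to twisted classes, and He and
Nie \cite{HN1} found a case-free proof. The main theorem of He and Nie's
subsequent paper \cite[Theorem 2.10]{HN2} gives (1) and (2) for extended affine
Weyl groups. Their class polynomials and their basis of the cocenter of the
affine Hecke algebra rest on it.

\subsection{}
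Our aim is a simpler proof of that theorem, which is Theorem \ref{main} below.

The proof in \cite{HN2} uses a gradient flow, a length formula and the partial
conjugation method of \cite{He} to reduce to twisted classes of finite Coxeter
groups. Marquis \cite{M2} proved (1) and (2) for all Coxeter groups by CAT(0)
geometry; see \cite{M3} for twisted classes. His argument is shorter than that
of \cite{HN2}, but it too takes the twisted finite case as an input. The
case-free proof of this input in \cite{HN1} requires a second gradient flow, a
second length formula and an induction over parabolic subgroups.

The proof given here treats finite and affine groups together. It uses no
parabolic subgroups, no induction on the group, no length formula and no flow.
The prerequisites are the description of length by separating hyperplanes and
the diagonalizability of a symmetric matrix. Unlike \cite{M2}, we do not treat
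Coxeter groups of indefinite type.

\subsection{}
The idea is as follows. Given $w$, we iterate the averaging map
\[ M(v)=\tfrac19\bigl(5v+2w(v)+2w^{-1}(v)\bigr). \]
A general point eventually settles in one alcove. This alcove is determined by
the position of the point relative to a new arrangement $\hH$, obtained by
replacing each affine root by its leading term with respect to $M$. Every
hyperplane of $\hH$ has an equation $f$ with
\[ f\circ w+f\circ w^{-1}=cf \]
for some constant $c$. A comparison of signs in this identity shows that
crossing one hyperplane of $\hH$ preserves the length and is a strong
conjugation. Both (1) and (2) follow.

\subsection{}
Several ingredients come from earlier work. The description of conjugates by
alcoves and the use of the eigenspaces of $w+w^{-1}$ are taken from
\cite{HN1,HN2}, and $M$ is a discrete step of the gradient flow used there. For
finite groups our limit alcoves are chambers in good position in the sense of
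\cite[\S5.2]{HN1}. Malten \cite[Proposition B]{Mal}, building on \cite{HN1},
showed that such chambers can be reached by cyclic shifts, and computed the
corresponding length. The distinction between walls that are $w$-stable and
walls that are not also appears in \cite[\S3]{HN1}. Lemma \ref{move} (1), and
the idea of moving a point $v$ along the segment $[v,w^{\pm1}v]$, are
essentially due to Marquis \cite[Lemma 3.3 and Proposition 3.4]{M1}. What we
add is the arrangement $\hH$ and the sign argument of Proposition \ref{cross}.
Together they replace the length formulas and the reduction to smaller groups.

\subsection{}
Section 1 fixes notation, and Section 2 contains the proof. In Section 3, which
is not needed for the main theorem, we read off from the proof two further
results of He and Nie, on elliptic and on straight classes.

\section{Preliminary}

\subsection{}\label{def}
Throughout, $(W,S)$ is an affine Weyl group or a finite Coxeter group, possibly
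reducible. We put $\tW=W\rtimes\Omega$, where $\Omega$ is any group acting on
$W$ by automorphisms that preserve $S$. The length function is extended by
$\ell(x\delta)=\ell(x)$ for $x\in W$ and $\delta\in\Omega$. For a subset $\co$
of $\tW$, the set of its shortest elements is denoted by $\co_{\min}$.

A \emph{cyclic shift} replaces $y\in\tW$ by $sys$, where $s\in S$ and
$\ell(sys)\le\ell(y)$. The notation $y\to y'$ means that a finite, possibly
empty, sequence of cyclic shifts leads from $y$ to $y'$. As in \cite{M2}, we
call $y$ \emph{cyclically reduced} if $y\to y'$ implies $\ell(y')=\ell(y)$. In
that case every such $y'$ is again cyclically reduced.

\emph{Strong conjugacy}, written $\sim$, is the transitive closure of the
following symmetric relation between $y$ and $y'$: we have
$\ell(y)=\ell(y')$, and $y'=xyx^{-1}$ for some $x\in W$ such that $\ell(xy)$ or
$\ell(yx^{-1})$ equals $\ell(x)+\ell(y)$.

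\subsection{}\label{arr}
Let $\fH$ be a locally finite set of affine hyperplanes in a Euclidean space
$V$. The components of the complement of their union are called
\emph{regions}. For regions $A,B$, let $\fH(A,B)$ be the set of members of
$\fH$ that separate them, and put $d(A,B)=\sharp\fH(A,B)$. With $\sd$ denoting
symmetric difference, we have
\begin{equation}\label{sd}
\fH(A,C)=\fH(A,B)\sd\fH(B,C).
\end{equation}
In particular $d$ is a metric. A \emph{gallery} is a sequence of regions in
which consecutive terms are at distance $1$. Following a segment in general
position from $A$ to $B$, we get a gallery $A=A_0,\dots,A_r=B$ with
$\fH(A,A_i)\subset\fH(A,B)$ for all $i$.

\subsection{}
We now take for $V$ the space on which $W$ acts as a reflection group, and for
$\fH$ the set of reflecting hyperplanes \cite[Ch.~V]{Bo}. The regions of $\fH$
are called \emph{alcoves}, also when $W$ is finite. The group $W$ permutes them
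simply transitively, and $S$ consists of the reflections in the walls of an
alcove $\Delta$.

The action extends to an isometric action of $\tW$ which preserves $\fH$ and in
which $\Omega$ stabilizes $\Delta$. (In the finite case, let $\Omega$ permute
the simple roots, taken of length $1$. In the affine case $\Delta$ is a product
of simplices, each determined up to similarity by its Coxeter diagram, and we
scale them to have diameter $1$.) We have
\[ d(x\Delta,y\Delta)=\ell(x^{-1}y)\qquad(x,y\in\tW). \]

For an alcove $A=x_A\Delta$ with $x_A\in W$, and for $w\in\tW$, put
$w_A=x_A^{-1}wx_A$. As $A$ varies, $w_A$ runs through the $W$-conjugacy class
of $w$, and
\[ \ell(w_A)=d(A,wA)=d(A,w^{-1}A). \]
If $d(A,B)=1$, then $w_B=sw_As$ with $s=x_A^{-1}x_B\in S$.

The following fact is well known.

\begin{lem}\label{shift}
If $y\to y'$ and $\ell(y)=\ell(y')$, then $y\sim y'$.
\end{lem}

\begin{proof}
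We may assume that $y'=sys$ with $s\in S$. If $sy$ or $ys$ is longer than $y$,
take $x=s$ in the definition of $\sim$. Otherwise $\fH(\Delta,y\Delta)$
contains both $H$ and $yH$, where $H$ is the hyperplane of $s$. By \eqref{sd},
\[ \fH(s\Delta,ys\Delta)=\{H\}\sd\fH(\Delta,y\Delta)\sd\{yH\}. \]
So $\ell(y')=\ell(y)$ forces $yH=H$. Then $y$ commutes with $s$, and $y'=y$.
\end{proof}

\section{Minimal length elements}

Fix $w\in\tW$.

\subsection{}
We consider two conditions on an ordered pair of alcoves $(A,B)$:

(I) $\fH(A,B)\subset\fH(A,uA)$ for some $u\in\{w,w^{-1}\}$.

(II) $\fH(A,B)$ is $w$-stable and disjoint from $\fH(A,wA)$.

\begin{lem}\label{move}
{\rm(1)} If {\rm(I)} holds, then $\ell(w_B)\le\ell(w_A)$. If moreover $w_A$ is
cyclically reduced, then $w_A\to w_B$.

{\rm(2)} If {\rm(II)} holds, then $\fH(B,wB)=\fH(A,wA)$ and $w_A\sim w_B$.
\end{lem}

\begin{proof}
(1) By (I) and \eqref{sd}, $d(B,uA)=d(A,uA)-d(A,B)$. Hence
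\[ \ell(w_B)=d(B,uB)\le d(B,uA)+d(uA,uB)=d(A,uA)=\ell(w_A). \]
Now let $w_A$ be cyclically reduced, and take a gallery $A=A_0,\dots,A_r=B$ as
in \S\ref{arr}. Each pair $(A,A_i)$ satisfies (I), so
$\ell(w_{A_i})\le\ell(w_A)$. If $w_A\to w_{A_{i-1}}$, then
$\ell(w_{A_{i-1}})=\ell(w_A)\ge\ell(w_{A_i})$, so $w_{A_i}$ is a cyclic shift
of $w_{A_{i-1}}$. By induction on $i$, we get $w_A\to w_B$.

(2) By \eqref{sd} and stability,
\[ \fH(B,wB)=\fH(A,B)\sd\fH(A,wA)\sd w\fH(A,B)=\fH(A,wA). \]
In particular $\ell(w_B)=\ell(w_A)$. Put $x=x_B^{-1}x_A$. Then
$w_B=xw_Ax^{-1}$, and by disjointness
\[ \ell(xw_A)=d(B,wA)=d(B,A)+d(A,wA)=\ell(x)+\ell(w_A). \qedhere \]
\end{proof}

\subsection{}
Define affine maps $M_\pm\colon V\to V$ by
$M_\pm(v)=\frac23v+\frac13w^{\pm1}(v)$, and put $M=M_+M_-$. These maps commute
with $w$, they do not depend on the choice of origin, and
\begin{equation}\label{M}
M(v)=\tfrac59v+\tfrac29w(v)+\tfrac29w^{-1}(v).
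\end{equation}

Write $w(v)=gv+b$ with $g$ orthogonal. Moving the origin changes $b$ by an
arbitrary element of $\operatorname{im}(g-1)=\ker(g-1)^\perp$, so we may choose
the origin such that $gb=b$. Then $w^{-1}(v)=g^{-1}v-b$, and
$M=\frac19(5+2g+2g^{-1})$ is a symmetric linear map with eigenvalues in
$[\frac19,1]$. In particular $M$ and $M_\pm$ are invertible, and $M$ maps each
ball centered at $0$ into itself.

It follows that every nonzero affine function $f$ on $V$ is a finite sum
$\sum_{\lambda>0}f_\lambda$ of affine functions with
$f_\lambda\circ M=\lambda f_\lambda$. (The constant term is part of $f_1$.) Let
$\lambda$ be maximal with $f_\lambda\ne0$, and call $\hat f=f_\lambda$ the
\emph{leading term} of $f$. Then
\begin{equation}\label{lim}
\hat f=\lim_{n\to\infty}\lambda^{-n}f\circ M^n.
\end{equation}
Applying $\hat f$ to the affine combination \eqref{M}, we find
\begin{equation}\label{eig}
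\hat f(wv)+\hat f(w^{-1}v)=c\,\hat f(v)\qquad(v\in V),
\end{equation}
where $c=(9\lambda-5)/2$.

\subsection{}
For $H\in\fH$, choose an affine function $f_H$ with zero set $H$, and let
$\widehat H$ be the zero set of $\hat f_H$. It is a hyperplane or is empty, and
different $H$ may give the same $\widehat H$. Since $M$ commutes with $w$, we
have $\widehat{wH}=w\widehat H$. Let $\hH$ be the set of hyperplanes of the
form $\widehat H$, and let $V^\circ$ be the complement of their union. Both are
$w$-stable.

\begin{lem}\label{limit}
The arrangement $\hH$ is locally finite. For each $p\in V^\circ$ there is an
alcove $A(p)$ that contains $M^np$ for all large $n$. For $p,q\in V^\circ$ we
have $A(wp)=wA(p)$ and
\begin{equation}\label{sep}
\fH(A(p),A(q))=\{H\in\fH;\ \widehat H\text{ separates $p$ from $q$}\}.
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be an open ball centered at $0$. All but finitely many $H\in\fH$ miss
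$U$. For such an $H$ we may assume that $f_H>0$ on $U$. Then $f_H\circ M^n>0$
on $U$ for all $n\ge0$, so $\hat f_H\ge0$ on $U$ by \eqref{lim}. As $\hat f_H$
is a nonzero affine function and $U$ is open, $\hat f_H>0$ on $U$. Thus
$\widehat H$ misses $U$, and $\hH$ is locally finite.

Let $p\in V^\circ$ and take $U$ containing $p$. We have just seen that if $H$
misses $U$, then $f_H(M^np)$ has the sign of $\hat f_H(p)$ for every $n\ge0$.
For the finitely many other $H$, the same holds for large $n$ by \eqref{lim}.
Hence $M^np$ eventually stays in one alcove $A(p)$, on which each $f_H$ has the
sign of $\hat f_H(p)$. This gives \eqref{sep}. Finally, $A(wp)=wA(p)$ because
$M$ commutes with $w$.
\end{proof}

We call the alcoves $A(p)$ \emph{limit alcoves}. By \eqref{sep}, $A(p)$ depends
only on the region of $\hH$ that contains $p$.

\begin{prop}\label{red}
If $w_A$ is cyclically reduced, then $w_A\to w_{B}$ for some limit alcove $B$.
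\end{prop}

\begin{proof}
For $p\in A$ and $n\ge0$, put $p_{2n}=M^np$ and $p_{2n+1}=M_-M^np$. Since
$M_\pm$ are invertible, by choosing $p$ outside countably many hyperplanes we
ensure that $p\in V^\circ$ and that each $p_i$ lies in some alcove $A_i$.

The point $p_{i+1}$ lies on the segment $[p_i,up_i]$, where $u=w^{-1}$ for $i$
even and $u=w$ for $i$ odd. So a hyperplane that separates $p_i$ from $p_{i+1}$
also separates $p_i$ from $up_i$. Thus $(A_i,A_{i+1})$ satisfies (I). Repeated
use of Lemma \ref{move} (1) gives $w_A\to w_{A_i}$ for all $i$, and
$A_{2n}=A(p)$ for large $n$.
\end{proof}

\begin{prop}\label{cross}
Let $p,q\in V^\circ$ be separated by exactly one hyperplane $K\in\hH$. Then
$(A,B)=(A(p),A(q))$ satisfies {\rm(I)} or {\rm(II)}.
\end{prop}

\begin{proof}
By \eqref{sep}, $\fH(A,B)=\{H\in\fH;\ \widehat H=K\}$. If $K$ separates $p$
from $wp$ or from $w^{-1}p$, then (I) holds by Lemma \ref{limit}.

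Suppose that $p$, $wp$ and $w^{-1}p$ lie on the same side of $K$. By Lemma
\ref{limit}, $\fH(A,B)$ is disjoint from $\fH(A,wA)$. Let $f=\pm\hat f_H$ be an
equation of $K$ with $f(p)>0>f(q)$. Since $f(wp)$ and $f(w^{-1}p)$ are
positive, \eqref{eig} at $p$ shows that $c>0$. Then \eqref{eig} at $q$ shows
that $f(uq)<0$ for some $u\in\{w,w^{-1}\}$. As $f(up)>0$, the hyperplane
$u^{-1}K\in\hH$ separates $p$ from $q$, so it equals $K$. Hence $wK=K$, the set
$\fH(A,B)$ is $w$-stable, and (II) holds.
\end{proof}

We are ready to prove the theorem of He and Nie.

\begin{thm}\label{main}
For every $W$-conjugacy class $\co$ in $\tW$, the following hold.

{\rm(1)} If $y\in\co$, then $y\to y'$ for some $y'\in\co_{\min}$.

{\rm(2)} If $y,y'\in\co_{\min}$, then $y\sim y'$.
\end{thm}

\begin{proof}
Take $w\in\co$. Call two limit alcoves $A,B$ \emph{neighbors} if they arise as
in Proposition \ref{cross}. By \S\ref{arr}, applied to $\hH$, any two limit
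alcoves are joined by a chain of neighbors.

For neighbors $A,B$, Proposition \ref{cross} and Lemma \ref{move} give
$\ell(w_B)\le\ell(w_A)$, and equality follows by symmetry. So $\ell(w_A)$ takes
a single value $m$ on limit alcoves. By Proposition \ref{red}, every cyclically
reduced element of $\co$ has length $m$. The elements of $\co_{\min}$ are
cyclically reduced, so $m$ is the minimal length in $\co$.

(1) Choose $y'$ as short as possible with $y\to y'$. Then $y'$ is cyclically
reduced, so it has length $m$.

(2) Let $A,B$ be neighbors. Both $w_A$ and $w_B$ have length $m$, so they are
cyclically reduced. By Proposition \ref{cross} and Lemmas \ref{move} and
\ref{shift}, $w_A\sim w_B$. Hence the elements $w_A$, for $A$ a limit alcove,
are all strongly conjugate. By Proposition \ref{red} and Lemma \ref{shift},
each element of $\co_{\min}$ is strongly conjugate to one of them.
\end{proof}

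A conjugacy class of $\tW$ is a union of $W$-conjugacy classes. Conjugation by
$\Omega$ permutes these transitively and preserves length. We therefore also
obtain \cite[Corollary 2.11]{HN2}.

\begin{cor}
Let $\co$ be a $\tW$-conjugacy class. Each $y\in\co$ satisfies $y\to y'$ for
some $y'\in\co_{\min}$. If $y,y'\in\co_{\min}$, then
$y\sim\delta y'\delta^{-1}$ for some $\delta\in\Omega$.
\end{cor}

\subsection{}
As an example, let $W$ be of type $A_2$ and let $w=s_1$, with reflecting line
$H$. Then $M$ is the identity on $H$ and is multiplication by $\frac19$ on
$H^\perp$. We have $\widehat H=H$, while the other two reflecting lines both
degenerate to $H^\perp$. The limit alcoves are the four chambers that have $H$
as a wall. Crossing $H$ is of type (I). Crossing $H^\perp$ is of type (II), and
it gives the relation $s_1\sim s_2$, which cyclic shifts cannot produce.

\section{Elliptic and straight conjugacy classes}

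Let $\co$ be the $W$-conjugacy class of $w$. In the proof of Theorem
\ref{main}, only pairs of type (II) call for anything other than cyclic shifts.
We describe two situations in which cyclic shifts suffice. Both results are due
to He and Nie; see \cite[\S4]{HN1} and \cite[\S\S3--4]{HN2}.

\begin{cor}
Assume that the linear part $g$ of $w$ fixes no nonzero vector. Then any two
alcoves in $\{A;\ w_A\in\co_{\min}\}$ are joined by a gallery inside this set.
In particular, $y\to y'$ for all $y,y'\in\co_{\min}$.
\end{cor}

\begin{proof}
In the second case of the proof of Proposition \ref{cross}, $w$ preserves $K$
and each of its sides, so $g$ fixes a normal vector of $K$. This case is
therefore excluded. Hence every step in Proposition \ref{red} and in the proof
of Theorem \ref{main} (2) is of type (I). For each such step, the proof of
Lemma \ref{move} (1) provides a gallery along which the length is constant.
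\end{proof}

\subsection{}
An element $y$ is \emph{straight} if $\ell(y^n)=n\ell(y)$ for all $n\ge0$. The
number $\lim_n\ell(y^n)/n=\inf_n\ell(y^n)/n$ is invariant under conjugation. It
is at most $\ell(y)$, with equality exactly when $y$ is straight. So if $\co$
contains a straight element, then all elements of $\co_{\min}$ are straight.

\begin{cor}
If $\co$ contains a straight element, then $y\to y'$ for all
$y,y'\in\co_{\min}$.
\end{cor}

\begin{proof}
The relation $\to$ is symmetric on $\co_{\min}$. By the proof of Theorem
\ref{main} (2), it is thus enough to show that $w_A=w_B$ whenever $w_A$ is
straight and $(A,B)$ satisfies (II).

Put $D=\fH(A,wA)=\fH(B,wB)$. For each $n\ge1$, the set
\[ \fH(A,w^nA)=D\sd wD\sd\cdots\sd w^{n-1}D \]
has $n\cdot\sharp D$ elements. So the sets $w^iD$ are pairwise disjoint, and no
member of $D$ has a finite $w$-orbit.

Let $W'$ be generated by the reflections in the members of the finite
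$w$-stable set $\fH(A,B)$. It is normalized by $w$ and centralized by a
positive power of $w$. Its reflecting hyperplanes therefore have finite
$w$-orbits, and none of them is in $D$. Hence $w$ stabilizes the $W'$-chambers
$C\supset A$ and $C'\supset B$. The element $x=x_Bx_A^{-1}$ is the product of
the reflections along a gallery as in \S\ref{arr}, so $x\in W'$ and $C'=xC$.
Then $wxw^{-1}C=xC$. Since $W'$ acts simply transitively on its chambers,
$wxw^{-1}=x$, that is, $w_A=w_B$.
\end{proof}

\end{document}
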